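\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\def\cA{{\cal A}}\def\cB{{\cal B}}\def\cC{{\cal C}}\def\cH{{\cal H}}
\def\cK{{\cal K}}\def\cO{{\cal O}}\def\cS{{\cal S}}\def\cV{{\cal V}}
\def\bF{\mathbb{F}}\def\bC{\mathbb{C}}\def\bQ{\mathbf{Q}}
\def\fh{\mathfrak{h}}\def\del{\partial}\def\B{\square}
\newcommand{\bra}[1]{\langle#1\rvert}
\newcommand{\ket}[1]{\lvert#1\rangle}

\title{\bf All background fields from the worldline}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complete set of off-shell vertex operators of the bosonic spinning particle. Yang-Mills theory is known to embed in the operator algebra of its spin one sector. Here we find the field content of the whole algebra, in all ghost numbers and with any number of derivatives, for every spin in dimension $D\geq5$ and for spin one in $D\geq3$. The resulting vertex operators form a quasi-isomorphism, and so account for every formal deformation of the BRST charge. Although there are infinitely many background fields, a given spin imposes only finitely many field equations. For spin one there are exactly two: the Yang-Mills equation and a two-form equation, which propagates a second massless vector. We obtain their exact nonlinear form for all nondegenerate second order BRST charges. In particular, the Yang-Mills coupling is the only self-adjoint one with free leading terms and Lie algebra valued subleading terms.
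\end{abstract}

\tableofcontents

\section{Introduction}

A first-quantized particle knows a surprising amount about the fields through which it moves. Worldline methods were developed to compute amplitudes and effective actions in given backgrounds \cite{Strassler,Schubert}, but for massless particles with spin the background cannot be chosen freely. It enters the BRST charge, and nilpotence of the charge turns into a spacetime field equation. Dai, Huang and Siegel obtained the Yang-Mills equations in this way from the ${\cal N}=2$ particle \cite{DHS}. The same mechanism is known in geometry as the Yang-Mills detour complex \cite{GSS,GHW}, and it leads to the equations of gravity for the ${\cal N}=4$ particle \cite{BMS1,BMS2}.

Bonezzi turned this observation into an off-shell statement \cite{Bonezzi}. On the spin one sector of the bosonic spinning particle he expanded the deformed charge as $Q_A=Q+\cV(A)+\frac12\cV_2(A,A)$, and showed that these vertex operators, with their partners in other ghost numbers, embed the $L_\infty$ algebra of Yang-Mills theory in the algebra of worldline operators. The color-stripped embedding is an $A_\infty$ morphism \cite{BCH}. As stressed in that work, it is not a quasi-isomorphism. A homotopy equivalence was later obtained by passing to a suitably chosen subalgebra of operators \cite{BCHK}. For a path integral approach see \cite{CS}.

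These results leave open which field theory is described by the \emph{entire} operator algebra. Equivalently, one asks for the content of the equation $\bQ^2=0$ when no ansatz is made for $\bQ$, in the spirit of \cite{HLRS}. For a scalar particle the answer is a tower of off-shell higher spin fields \cite{Segal,Grigoriev}. For spinning particles the question was posed by Grigoriev, Meyer and Sachs \cite{GMS}. They treated the lowest levels of a filtration for spin one, where they found a gauge field coupled to an off-shell dilaton and metric, and left the complete spectrum open.

In this paper we compute that spectrum for the bosonic spinning particle. It is displayed in \eqref{table}, which holds for all spins if $D\geq5$ and for spin one if $D\geq3$. The corresponding vertex operators give a local quasi-isomorphism to the full operator algebra, and every formal deformation of $Q$ is built from them up to conjugation. In any dimension $D\geq3$ and for any spin, nilpotence amounts to finitely many field equations.

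For spin one there are just one vector equation and one two-form equation, however many derivatives $\bQ$ contains. We also derive them without perturbation theory for second order charges. For instance, the nilpotent charges with the same leading terms as $Q$ correspond, up to conjugation, precisely to the gauge orbits of solutions of
\begin{equation}\label{intro}
\nabla^\mu F_{\mu\nu}+\tfrac12\,H_{\nu\rho\sigma}F^{\rho\sigma}=0\;,\qquad
\nabla^\mu H_{\mu\nu\rho}=\tilde F_{\nu\rho}-F_{\nu\rho}\;.
\end{equation}
Here $F$ and $\tilde F$ are the curvatures of two matrix valued connections $A$ and $\tilde A$, $H$ is a matrix valued three-form, and $\nabla_\mu X=\del_\mu X+\tilde A_\mu X-XA_\mu$. The charge $Q_A$ of \cite{Bonezzi} is the case $\tilde A=A$, $H=0$. We give conditions that single it out, which provides a converse to that construction. We also show that self-adjointness alone does not suffice, because $\tilde A$ is an independent propagating field.

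We proceed in three steps. Section \ref{sec:algebra} introduces the operator algebra and reduces its deformation theory to an algebraic cohomology. In section \ref{sec:spins} we compute this cohomology and interpret it in spacetime. Section \ref{sec:one} contains the exact analysis of the spin one sector. Some remaining questions are collected in section \ref{sec:conclusions}.

\section{The spinning particle and its operator algebra}\label{sec:algebra}

In this section we recall the free BRST system, in the conventions of \cite{Bonezzi}, and explain how a complete set of vertex operators is obtained from the cohomology of symbols. The homological tools are standard, and were applied to a subalgebra of spin one operators in \cite{BCHK}. Spacetime is $\mathbb{R}^D$, $D\geq3$, with a flat metric $\eta$ of any signature, and all coefficients are complex.

\subsection{BRST charge and symbols}

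The internal degrees of freedom are bosonic oscillators and fermionic ghosts, with
\begin{equation}
[\bar\alpha^\mu,\alpha^\nu]=\eta^{\mu\nu}\;,\qquad \{b,c\}=\{\cB,\bar\cC\}=\{\bar\cB,\cC\}=1\;.
\end{equation}
The ghost number is $+1$ for $c,\cC,\bar\cC$ and $-1$ for $b,\cB,\bar\cB$. The vacuum $\ket0$ is annihilated by $b$ and by all barred operators. We denote by $\bF_s$ the finite dimensional subspace of the Fock space in which the total number of $\alpha$, $\cB$ and $\cC$ quanta equals $s$. The spin $s$ sector $\cH_s=C^\infty(\mathbb{R}^D)\otimes\bF_s$ has ghost numbers between $-1$ and $2$, and is preserved by the nilpotent charge
\begin{equation}\label{Q}
Q=c\,\B+S^\mu\del_\mu-\cC\bar\cC\,b\;,\qquad S^\mu=\bar\cC\alpha^\mu+\cC\bar\alpha^\mu\;.
\end{equation}
This charge is self-adjoint for the nondegenerate inner product normalized by $\bra0c\ket0=1$.

Let $\bF$ be any finite sum of the spaces $\bF_s$, and let $\bC^N$ be a color space. Our object of study is the algebra $\cO$ of \emph{all} differential operators with smooth coefficients acting on $C^\infty(\mathbb{R}^D)\otimes\bF\otimes\bC^N$. Its differential is the graded commutator $d=[Q,\cdot\,\}$. The setting of \cite{Bonezzi} is $\bF=\bF_1$, with $\bC^N$ the adjoint representation. Moving derivatives to the right and replacing $\del_\mu$ by a commuting variable $p_\mu$, we identify
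\begin{equation}
\cO=C^\infty(\mathbb{R}^D,{\rm Mat}_N)\otimes\cS\;,\qquad \cS={\rm End}(\bF)[p]\;,
\end{equation}
and call $\cS$ the space of symbols.

Derivatives are conveniently counted by the weight
\begin{equation}
w(b)=2\;,\quad w(p)=w(\cB)=w(\bar\cB)=1\;,\quad w(\cC)=w(\bar\cC)=-1\;,\quad w(c)=-2\;,
\end{equation}
with weight zero for $\alpha$, $\bar\alpha$ and functions of $x$. The symbol $Q(p)$ has weight zero. Since Fock states have weights between $-3$ and $1$, all symbols have weight at least $-4$. The symbols of any given weight form a finite dimensional space. The differential splits as $d=q+\delta$, with
\begin{equation}\label{split}
q\,O=[Q(p),O\}\;,\qquad \delta O=(S^\mu+2c\,p^\mu)\,\del_\mu O+c\,\B O\;,
\end{equation}
where the derivatives act on the coefficient functions of $O$. The algebraic part $q$ is nilpotent and preserves the weight, while $\delta$ lowers it. We write
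\begin{equation}
\fh=\bigoplus_g\fh^g=H(\cS,q)\;,\qquad \cK=C^\infty(\mathbb{R}^D,{\rm Mat}_N)\otimes\fh\;,
\end{equation}
where $g$ is the ghost number.

\subsection{Vertex operators and Maurer-Cartan equation}\label{sec:MC}

In each weight we choose $O(D)$ invariant complements to the exact and to the closed symbols. This gives weight preserving maps $i:\fh\to\cS$, $\pi:\cS\to\fh$ and $h_0:\cS\to\cS$ with $\pi i=1$, $1-i\pi=qh_0+h_0q$ and $h_0^2=h_0i=\pi h_0=0$. Define
\begin{equation}
I=(1+h_0\delta)^{-1}i\;,\quad \Pi=\pi(1+\delta h_0)^{-1}\;,\quad h=(1+h_0\delta)^{-1}h_0\;,\quad m_1=\pi\delta I\;.
\end{equation}
The geometric series terminate on every input, since $\delta$ lowers a weight that is bounded below. All four maps are therefore local. By the perturbation lemma \cite{Crainic}, $I$ and $\Pi$ are chain maps between $(\cK,m_1)$ and $(\cO,d)$, and
\begin{equation}\label{retract}
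\Pi I=1\;,\qquad 1-I\Pi=dh+hd\;,\qquad h^2=hI=\Pi h=0\;.
\end{equation}
Homotopy transfer \cite{Kajiura} then makes $\cK$ an $A_\infty$ algebra and extends $I$ to an $A_\infty$ quasi-isomorphism $\cK\to\cO$. Its components are the off-shell vertex operators. On a ghost number one element $\Phi\in\epsilon\,\cK^1[[\epsilon]]$, with $\epsilon$ a formal parameter, they are generated by iterating
\begin{equation}\label{VPhi}
V(\Phi)=I\Phi-h\big(V(\Phi)^2\big)\;.
\end{equation}

Let us verify directly that nothing is missed. Suppose that $\bQ=Q+V$ is nilpotent, with $V=\sum_{n\geq1}\epsilon^nV_n$ of ghost number one. Conjugation by $1+\epsilon^nhV_n$ replaces $V_n$ by $V_n-dhV_n$, which is annihilated by $h$, and leaves the lower orders unchanged. We may thus assume $hV=0$. Then \eqref{retract} and $dV=-V^2$ give $V=I\Pi V-h(V^2)$, so that $V=V(\Phi)$ with $\Phi=\Pi V$.

Conversely, take any $\Phi$ and put $V=V(\Phi)$, $\Omega=(Q+V)^2=dV+V^2$. Using \eqref{retract} and $d(V^2)=[\Omega,V]$ we find
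\begin{equation}
\Omega=I\big(m_1\Phi+\Pi(V^2)\big)+h\,[\Omega,V]\;.
\end{equation}
If the first term is zero, $\Omega$ vanishes by induction on the order in $\epsilon$. If $\Omega$ is zero, so is the first term, and $I$ is injective. We conclude that \emph{every formal nilpotent deformation of $Q$ is conjugate to some $Q+V(\Phi)$, and}
\begin{equation}\label{MC}
\big(Q+V(\Phi)\big)^2=0\qquad\Longleftrightarrow\qquad m_1\Phi+\Pi\big(V(\Phi)^2\big)=0\;.
\end{equation}
The right-hand side is a system of local equations with values in ${\rm Mat}_N\otimes\fh^2$. The spaces $\fh^0$, $\fh^1$, $\fh^2$ and $\fh^3$ thus list the gauge parameters, fields, field equations and Noether identities of the theory defined by the worldline. It remains to compute them.

\section{Off-shell vertex operators for arbitrary spin}\label{sec:spins}

In this section we compute $\fh$ for all spins at once. The main point is that, in suitable variables, $q$ is a derivation of a polynomial algebra which almost completely factorizes. Howe duality has been used for the BRST cohomology of states in \cite{BGST}, and ghost-dressed invariants similar to ours appear in cubic vertices \cite{Metsaev}. A related cohomological classification, of bilinear currents in four dimensions, is given in \cite{currents}.

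\subsection{Symbols as polynomials}

We first generate the Fock space from $c\ket0$ rather than from $\ket0$. States are then polynomials in $\alpha,\cB,\cC$ and $b$, on which $c=\del/\del b$ and $\bar\cC=\del/\del\cB$. In this representation \eqref{Q} is a first order operator:
\begin{equation}\label{Qder}
Q(p)=p^2\frac{\del}{\del b}+(\alpha\cdot p+\cC b)\frac{\del}{\del\cB}+\cC\,p\cdot\frac{\del}{\del\alpha}\;.
\end{equation}

Next we use the inner product, extended bilinearly from real states, to identify $\ket u\bra v$ with $u\otimes v$. Self-adjointness of $Q$ says that the transpose of $Q(p)$ is $Q(-p)$. The latter is conjugate to $Q(p)$ by $\alpha\to-\alpha$. After this reflection, and a rescaling of the second factor by signs depending on its ghost number, $q$ becomes the differential on the tensor product over $\bC[p]$ of two copies of \eqref{Qder}. Hence
\begin{equation}
\bigoplus_{s,s'}{\rm Hom}(\bF_{s'},\bF_s)[p]\;\cong\;\cA:=\bC[p,\alpha_i,b_i,\cB_i,\cC_i]\;,\qquad i=1,2\;,
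\end{equation}
where $\cA$ is the free graded commutative algebra and $q$ is the odd derivation
\begin{equation}\label{qA}
q\,b_i=p^2\;,\quad q\,\cB_i=\alpha_i\cdot p+\cC_ib_i\;,\quad q\,\alpha_i^\mu=\cC_i\,p^\mu\;,\quad q\,\cC_i=q\,p^\mu=0\;.
\end{equation}
Repeated indices $i,j$ are not summed. The spins $s$ and $s'$ are the degrees in $(\alpha_1,\cB_1,\cC_1)$ and $(\alpha_2,\cB_2,\cC_2)$. The constant polynomial corresponds to the operator $c$ on $\bF_0$. Therefore a polynomial of ghost number $g$ and weight $w$ represents an operator of ghost number $g+1$ and weight $w-2$.

\subsection{Cohomology of symbols}

We need two facts about polynomials in the three vectors $p,\alpha_1,\alpha_2$. Let ${\rm Harm}$ be the subspace annihilated by all six Laplacians $\del_p\cdot\del_p$, $\del_p\cdot\del_{\alpha_i}$, $\del_{\alpha_i}\cdot\del_{\alpha_j}$. It is preserved by the algebra $\mathfrak{gl}(3)$ which mixes the vectors, and in any dimension \cite{KV,Lavicka}
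\begin{equation}\label{Howe}
{\rm Harm}=\bigoplus_\nu\;[\nu]\otimes U_\nu\;.
\end{equation}
The sum runs over the \emph{allowed} Young diagrams $\nu=(\nu_1\geq\nu_2\geq\nu_3\geq0)$, those with at most $D$ boxes in their first two columns. Here $[\nu]$ and $U_\nu$ are the corresponding irreducible modules of $O(D)$ and $\mathfrak{gl}(3)$. Secondly, the multiplication map
\begin{equation}\label{sep}
\bC[\,p^2,\ \alpha_i\cdot p,\ \alpha_i\cdot\alpha_j\,]\otimes{\rm Harm}\;\longrightarrow\;\bC[p,\alpha_1,\alpha_2]
\end{equation}
is always surjective, and it is bijective for $D\geq5$ \cite[Lemma 1 and Theorem A]{Lavicka}.

For $s,s'\leq1$ we only need \eqref{sep} in degree at most one in each $\alpha_i$, and there it is bijective for all $D\geq3$. To see this, note that in each such degree an allowed $[\nu]$ has the same multiplicity on either side as it has for large $D$. On the left this follows from \eqref{Howe}. On the right we start from $\bC[p]=\bC[p^2]\otimes\bigoplus_n[n]$ and tensor at most twice with the vector representation. Each step adds or removes one box in all ways that give an allowed diagram, and all diagrams reached in the first step are allowed when $D\geq3$. The two sides thus have equal dimension, and surjectivity implies bijectivity. In the rest of this subsection we assume that $D\geq5$ or $s,s'\leq1$.

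We now trade the invariants $\alpha_i\cdot p$, $\alpha_i\cdot\alpha_j$ and the ghost $b_1$ for
\begin{equation}
y_i=\alpha_i\cdot p+\cC_ib_i\;,\qquad t_{ij}=\alpha_i\cdot\alpha_j+\cC_i\cB_j+\cC_j\cB_i\;,\qquad\theta=b_1-b_2\;.
\end{equation}
This change of generators is triangular and respects all gradings. From \eqref{qA} we obtain
\begin{equation}
q\,t_{ij}=\cC_i(\alpha_j\cdot p-y_j)+\cC_j(\alpha_i\cdot p-y_i)=\cC_i\cC_j\,(b_i-b_j)\;,
\end{equation}
and so
\begin{equation}
q\,b_2=p^2\;,\quad q\,\cB_i=y_i\;,\quad q\,t_{12}=\cC_1\cC_2\,\theta\;,\quad q\,t_{11}=q\,t_{22}=q\,\theta=0\;.
\end{equation}
On ${\rm Harm}$ the differential acts as $q_0=\cC_1e_1+\cC_2e_2$, where $e_i=p\cdot\del_{\alpha_i}$ belongs to $\mathfrak{gl}(3)$. It follows that $\cA$ is a tensor product of complexes, in which the pairs $(b_2,p^2)$ and $(\cB_i,y_i)$ generate factors with cohomology $\bC$. Dropping these we are left with
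\begin{equation}\label{small}
\bC[t_{11},t_{22}]\otimes\bigoplus_\nu\,[\nu]\otimes U_\nu[\cC_1,\cC_2,\theta,t_{12}]\;,\qquad q=q_0+\cC_1\cC_2\,\theta\,\frac{\del}{\del t_{12}}\;.
\end{equation}

The complex $(U_\nu[\cC_1,\cC_2],q_0)$ computes the cohomology, with values in $U_\nu$, of the abelian Lie algebra spanned by $e_1,e_2$. This algebra is the nilradical of a parabolic subalgebra with Levi factor $\mathfrak{gl}(1)\oplus\mathfrak{gl}(2)$. Here $\mathfrak{gl}(1)$ measures the weight $w$, and $\mathfrak{gl}(2)$ rotates the index of $\alpha_i$ and $\cC_i$. By Kostant's theorem \cite{Kostant} the cohomology $H^j_\nu$ of degree $j$ in the $\cC_i$ is an irreducible module of the Levi factor, with highest weight
\begin{equation}\label{Kostant}
H^0_\nu:\ (\nu_1\,|\,\nu_2,\nu_3)\;,\qquad H^1_\nu:\ (\nu_2-1\,|\,\nu_1+1,\nu_3)\;,\qquad H^2_\nu:\ (\nu_3-2\,|\,\nu_1+1,\nu_2+1)\;.
\end{equation}

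To include the last term of \eqref{small}, observe that the multiples of $\theta$ form a subcomplex. Both on this subcomplex and on the quotient the differential is $q_0$. The connecting map of the long exact sequence adds two $\cC$'s, so its only possible component is
\begin{equation}\label{connect}
H_\nu^0[t_{12}]\longrightarrow\theta H^2_\nu[t_{12}]\;,\qquad Y\,t_{12}^n\longmapsto n\,\theta\,[\cC_1\cC_2Y]\,t_{12}^{n-1}\;.
\end{equation}
The class $[\cC_1\cC_2Y]$ has weight $\nu_1-2$, and by \eqref{Kostant} it vanishes unless $\nu_1=\nu_3$. If $\nu=(m,m,m)$, the module $U_\nu$ is one dimensional and $q_0=0$. In that case \eqref{connect} is surjective, and its kernel is the part independent of $t_{12}$.

This completes the computation. To state the result, we count the spins carried by a $\mathfrak{gl}(2)$ module $(\ell_1,\ell_2)$, multiplied by polynomials in the $t_{ij}$, through
\begin{equation}\label{gen}
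\sum_{s,s'}n_{ss'}(\ell_1,\ell_2)\,u^sv^{s'}=\frac{\sum_{j=\ell_2}^{\ell_1}u^j\,v^{\ell_1+\ell_2-j}}{(1-u^2)(1-uv)(1-v^2)}\;.
\end{equation}
\emph{For $D\geq5$, or for $D\geq3$ and $s,s'\leq1$, the cohomology of symbols from $\bF_{s'}$ to $\bF_s$ is the following direct sum. Each allowed diagram $\nu$ and each row of the table contribute $n_{ss'}(\ell_1,\ell_2)$ copies of $[\nu]$:}
\begin{equation}\label{table}
\begin{array}{c|c|c|c|l}
\text{origin}&\text{ghost number}&\text{operator weight}&(\ell_1,\ell_2)&\text{role}\\ \hline
\theta H^0_\nu&0&\nu_1&(\nu_2,\nu_3)&\text{gauge parameter}\\
H^0_\nu&1&\nu_1-2&(\nu_2,\nu_3)&\text{field}\\
\theta H^1_\nu&1&\nu_2-1&(\nu_1+1,\nu_3)&\text{field}\\
H^1_\nu&2&\nu_2-3&(\nu_1+1,\nu_3)&\text{field equation}\\
\theta H^2_\nu&2&\nu_3-2&(\nu_1+1,\nu_2+1)&\text{field equation}\\
H^2_\nu&3&\nu_3-4&(\nu_1+1,\nu_2+1)&\text{Noether identity}
\end{array}
\end{equation}
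\emph{The only exception occurs for $\nu=(m,m,m)$, $m\geq0$. In that case the fifth row is absent, and for the second row the factor $1-uv$ is omitted from \eqref{gen}.}

The multiplicity vanishes for $\ell_1+\ell_2>s+s'$. At fixed spins the first two rows therefore give infinite towers labeled by $\nu_1$, while the last four rows are finite.

\subsection{Spacetime interpretation}\label{sec:interp}

For $s=s'=0$ only the first two rows survive, with $\nu=(n)$. These are the off-shell symmetric tensors and gauge parameters of \cite{Segal,Grigoriev}. For $s=s'=1$ the contributing pairs are $(0,0)$, $(2,0)$ and $(1,1)$. Indicating the weight by a subscript, we find
\begin{equation}\label{spinone}
\begin{split}
\fh^0&=\bigoplus_{n\geq0}[n]_n\oplus\bigoplus_{n\geq2}[n,2]_n\oplus\bigoplus_{n\geq1}[n,1,1]_n\;,\\
\fh^1&=\bigoplus_{n\geq1}[n]_{n-2}\oplus\bigoplus_{n\geq2}[n,2]_{n-2}\oplus\bigoplus_{n\geq1}[n,1,1]_{n-2}\oplus[1]_{-1}\oplus[1,1]_0\;,\\
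\fh^2&=[1]_{-3}\oplus[1,1]_{-2}\;,\qquad\qquad\fh^3=[0]_{-4}\;,
\end{split}
\end{equation}
where for $D=3$ the diagrams that are not allowed are dropped. Together with \eqref{MC}, this shows that \emph{on the spin one sector nilpotence is equivalent to one vector equation and one two-form equation, to all orders in fields and derivatives.}

For $s=s'=2$ and $D\geq5$ the field equations take values in
\begin{equation}
\fh^2=\big(3\,[1]\oplus[3]\big)_{-3}\oplus\big([2]\oplus4\,[1,1]\oplus[3,1]\oplus[2,1,1]\big)_{-2}\oplus\big([3,2]\oplus[2,2,1]\big)_{-1}\oplus[3,3]_0\;.
\end{equation}
The summand $[2]_{-2}$ has the quantum numbers of the traceless Einstein equation. As a check, the symbols of weight $-3$ are two copies of $[1]\otimes([2]\oplus2\,[0])$ in ghost number two and $[1]^{\otimes3}$ in ghost number three. Their difference is $3\,[1]+[3]-[1,1,1]$, in agreement with the fourth and sixth rows of \eqref{table}.

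There is a physical reason for the small number of equations, which applies in every dimension $D\geq3$. Near any nonzero complex momentum we can choose a complex lightcone frame with $p^+\neq0$ and perform the usual lightcone reduction (see e.g.\ \cite{BBG}). Allowing division by $p^+$, we take as generators for \eqref{Qder}
\begin{equation}
(\alpha^+,\ p^+\cC)\;,\qquad(\cB,\ \alpha\cdot p+\cC b)\;,\qquad\alpha^I-\alpha^+p^I/p^+\;,\qquad b\;,
\end{equation}
with $I=1,\ldots,D-2$. The two pairs are contractible and the transverse oscillators are closed. Over $\bC[p,1/p^+]$ the spin $s$ complex is thus homotopy equivalent to the complex
\begin{equation}\label{lc}
T_s\xrightarrow{\ p^2\ }T_s\;,\qquad T_s={\rm Sym}^s\,\bC^{D-2}\;,
\end{equation}
placed in ghost numbers zero and one.

Now consider plane wave operators $e^{k\cdot x}O(p)$ from $\cH_{s'}$ to $\cH_s$, with $k\in\bC^D$. On these $d$ acts as $O\mapsto Q(p+k)O\mp OQ(p)$. Its cohomology $\mathbb{H}^g_k$ is a finitely generated $\bC[p]$ module, and $\mathbb{H}_0^g=\fh^g$. Away from $p=0$ and $p=-k$ both source and target can be replaced by \eqref{lc}, which leaves no room for $g\geq2$. For such $g$ the module $\mathbb{H}^g_k$ is supported at these two points, and is therefore finite dimensional. Setting $k=0$, we see that \emph{the system \eqref{MC} has finitely many equations for all spins and all $D\geq3$.}

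For $k\neq0$ we can compute the contribution of each point. Near $p=0$ the target can still be replaced by \eqref{lc}, with $p\to p+k$. The highest ghost number of an operator is then two, and the cohomology there is
\begin{equation}
T_s\otimes M/(p+k)^2M\;.
\end{equation}
Here $M$ is the cokernel of the transpose of the map $Q(p)$ from gauge parameters to fields in $\bF_{s'}$. It is a graded module, supported at $p=0$ by \eqref{lc}. Under the pairing $f(\del)\Lambda|_{x=0}$ its dual is the space of polynomial gauge parameters with $Q\Lambda=0$, that is, of Killing tensors. These obey $\B\Lambda=0$, so $(p+k)^2$ acts on them as $k^2+2k\cdot\del$. Since $k\cdot\del$ is nilpotent, this is invertible unless $k^2=0$. Finally, transposition exchanges $s\leftrightarrow s'$ and $p\leftrightarrow-p-k$, which takes care of the second point. We obtain $\mathbb{H}^3_k=0$ and
\begin{equation}\label{pw}
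\mathbb{H}^2_k\cong\begin{cases}0&k^2\neq0\;,\\ {\rm Hom}({\rm Kill}^k_{s'},T_s)\oplus{\rm Hom}({\rm Kill}^k_s,T_{s'})\quad&k^2=0\;,\ k\neq0\;,\end{cases}
\end{equation}
where ${\rm Kill}^k_s$ is the space of Killing tensors in $\cH_s$ annihilated by $k\cdot\del$.

Plane wave obstructions to nilpotence thus occur only on the lightcone, where they convert a Killing tensor into a physical polarization. For spin one the only Killing tensor is the constant gauge parameter $\cB\ket0$, which serves as the vacuum in \cite{Bonezzi}. It can sit at either end of the worldline, so \eqref{pw} has dimension $2(D-2)$. This is the count for \emph{two} massless vectors, which we will now exhibit.

\section{Spin one particle in a general background}\label{sec:one}

In this section we leave perturbation theory and solve $\bQ^2=0$ on $\cH_1\otimes\bC^N$ for operators of weight at most zero. These contain no more derivatives than $Q$ itself. The argument is independent of section \ref{sec:spins} and holds for all $D\geq3$.

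\subsection{Removing the auxiliary field}

We write the states of ghost numbers $-1,0,1,2$ as
\begin{equation}
\lambda\,\cB\ket0\;,\qquad(a_\mu\alpha^\mu+f\,c\cB)\ket0\;,\qquad(E_\mu\,c\,\alpha^\mu+e\,\cC)\ket0\;,\qquad n\,c\,\cC\ket0\;,
\end{equation}
with components valued in $\bC^N$. The inner product pairs $\lambda$ with $n$, $a_\mu$ with $E^\mu$ and $f$ with $e$. The free charge acts by
\begin{equation}
Q\lambda=(\del\lambda,\B\lambda)\;,\quad Q(a,f)=(\B a-\del f,\ \del\cdot a-f)\;,\quad Q(E,e)=-\del\cdot E+\B e\;,
\end{equation}
and the general operator of ghost number one and weight at most zero is
\begin{equation}\label{general}
\bQ\lambda=(R\lambda,r\lambda)\;,\quad\bQ(a,f)=(La+vf,\ ua-mf)\;,\quad\bQ(E,e)=\tilde RE+\tilde re\;.
\end{equation}
Here $r,L,\tilde r$ have order at most two, $R,u,v,\tilde R$ have order at most one, and $m$ is a matrix function. We write the first order terms of $R$ and $\tilde R$ as $R_\mu=Z_\mu{}^\nu\del_\nu+\ldots$ and $\tilde RE=-\del^\mu(\tilde Z_\mu{}^\nu E_\nu)+\ldots$.

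We call $\bQ$ \emph{nondegenerate} if $m$ and the $DN\times DN$ matrices $Z,\tilde Z$ are invertible at each point. We say that $\bQ$ has \emph{free leading terms} if $\bQ-Q$ has weight at most $-1$. In that case $m,Z,\tilde Z$ equal the identity. Throughout this section, conjugation refers to operators of ghost number zero which, together with their inverses, have weight at most zero.

Let $\bQ$ be nondegenerate and nilpotent. In the variables $f'=mf-ua$ and $E'=E+vm^{-1}e$ its middle component is diagonal:
\begin{equation}
(a,f')\longmapsto(E',e)=\big((L+vm^{-1}u)\,a,\ -f'\big)\;.
\end{equation}
The components $\lambda\to e$ and $f'\to n$ of $\bQ^2=0$ say that $\bQ$ has no components $\lambda\to f'$ and $e\to n$. The pair $(f',e)$ therefore decouples. By nondegeneracy there are unique matrix valued one-forms $A$ and $\tilde A$ such that $R=ZD$ and $\tilde R=-\tilde D\cdot\tilde Z$, where
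\begin{equation}
D_\mu=\del_\mu+A_\mu\;,\qquad\tilde D_\mu=\del_\mu+\tilde A_\mu\;.
\end{equation}
After absorbing $Z$ and $\tilde Z$ in $a$ and $E'$ we are left with the sequence
\begin{equation}\label{detour}
\lambda\xrightarrow{\ D\ }a\xrightarrow{\ K\ }E\xrightarrow{\ -\tilde D\cdot\ }n\;,\qquad K=\tilde Z(L+vm^{-1}u)Z\;,
\end{equation}
in which $K$ has order at most two. The remaining conditions are
\begin{equation}\label{KD}
K_{\nu\sigma}D^\sigma=0\;,\qquad\tilde D^\nu K_{\nu\sigma}=0\;.
\end{equation}

\subsection{Deformed BRST charge}

The third order terms of \eqref{KD} say that the quadratic symbol $\kappa_{\nu\sigma}(x,p)$ of $K$ obeys $p^\nu\kappa_{\nu\sigma}=\kappa_{\nu\sigma}p^\sigma=0$. Denoting $p$-derivatives by a comma, define
\begin{equation}
\hat\kappa_{\mu\nu\rho\sigma}=\kappa_{\nu\sigma,\mu\rho}-\kappa_{\mu\sigma,\nu\rho}-\kappa_{\nu\rho,\mu\sigma}+\kappa_{\mu\rho,\nu\sigma}\;.
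\end{equation}
We contract with $p^\mu p^\rho$, using homogeneity and the derivatives of the two transversality conditions. The four terms, with their signs, give $2\kappa_{\nu\sigma}$, $\kappa_{\nu\sigma}$, $\kappa_{\nu\sigma}$ and $\kappa_{\nu\sigma}+\kappa_{\sigma\nu}$, which add up to $5\kappa_{\nu\sigma}+\kappa_{\sigma\nu}$. Applying this identity to the transverse symbol $\frac1{24}(5\kappa_{\nu\sigma}-\kappa_{\sigma\nu})$ shows that
\begin{equation}
\kappa_{\nu\sigma}=p^\mu\,\chi_{\mu\nu\rho\sigma}(x)\,p^\rho
\end{equation}
for a smooth matrix valued tensor $\chi$, antisymmetric in each pair of indices. In electrodynamics such a $\chi$ is called a constitutive tensor \cite{HO}. For free leading terms we take $\chi=\chi^0$, where $\chi^0_{\mu\nu\rho\sigma}=\eta_{\mu\rho}\eta_{\nu\sigma}-\eta_{\mu\sigma}\eta_{\nu\rho}$. We can now write, with no loss of generality,
\begin{equation}
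K_{\nu\sigma}=\tilde D^\mu\chi_{\mu\nu\rho\sigma}D^\rho+H_{\nu\rho\sigma}D^\rho+P_{\nu\sigma}\;,
\end{equation}
where the matrix functions $H$ and $P$ have no symmetry so far.

Let $F_{\mu\nu}=[D_\mu,D_\nu]$ and $\tilde F_{\mu\nu}=[\tilde D_\mu,\tilde D_\nu]$, and put
\begin{equation}
G_{\mu\nu}=\tfrac12\,\chi_{\mu\nu\rho\sigma}F^{\rho\sigma}\;,\qquad\tilde G_{\rho\sigma}=\tfrac12\,\tilde F^{\mu\nu}\chi_{\mu\nu\rho\sigma}\;.
\end{equation}
Any matrix function $X$ obeys the operator identity $\tilde D_\mu X=XD_\mu+\nabla_\mu X$, with $\nabla$ as in \eqref{intro}. The first product in \eqref{KD} is therefore
\begin{equation}
K_{\nu\sigma}D^\sigma=H_{\nu(\rho\sigma)}D^\rho D^\sigma+(P_{\nu\sigma}-G_{\nu\sigma})D^\sigma+\nabla^\mu G_{\mu\nu}+\tfrac12\,H_{\nu\rho\sigma}F^{\rho\sigma}\;.
\end{equation}
Its second and first order terms vanish exactly when $H$ is antisymmetric in the last two indices and $P=G$. Using $\tilde D^\nu\tilde D^\mu\chi_{\mu\nu\rho\sigma}=-\tilde G_{\rho\sigma}$, the second product then reads
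\begin{equation}
\tilde D^\nu K_{\nu\sigma}=H_{(\nu\rho)\sigma}D^\nu D^\rho+\big(\nabla^\nu H_{\nu\rho\sigma}+G_{\rho\sigma}-\tilde G_{\rho\sigma}\big)D^\rho+\nabla^\nu G_{\nu\sigma}+\tfrac12\,H_{\nu\rho\sigma}F^{\nu\rho}\;.
\end{equation}
Its second order term vanishes exactly when $H$ is a three-form. What is left of the two products is
\begin{equation}\label{squares}
K_{\nu\sigma}D^\sigma=J_\nu\;,\qquad\tilde D^\nu K_{\nu\sigma}=\Sigma_{\rho\sigma}D^\rho+J_\sigma\;,
\end{equation}
where
\begin{equation}\label{eom}
J_\nu=\nabla^\mu G_{\mu\nu}+\tfrac12\,H_{\nu\rho\sigma}F^{\rho\sigma}\;,\qquad\Sigma_{\rho\sigma}=\nabla^\nu H_{\nu\rho\sigma}+G_{\rho\sigma}-\tilde G_{\rho\sigma}\;.
\end{equation}

We finally restore the auxiliary pair, with the choice $m=1$, $ua=D\cdot a$ and $v=-\tilde D$. This gives
\begin{equation}\label{normal}
\begin{split}
\bQ\lambda&=(D\lambda,\ D^2\lambda)\;,\\
\bQ(a,f)&=\big(Ka+\tilde D(D\cdot a-f),\ D\cdot a-f\big)\;,\\
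\bQ(E,e)&=-\tilde D\cdot E+\tilde D^2e\;,\\
K_{\nu\sigma}&=\tilde D^\mu\chi_{\mu\nu\rho\sigma}D^\rho+H_{\nu\rho\sigma}D^\rho+G_{\nu\sigma}\;.
\end{split}
\end{equation}
We have shown that \emph{a nondegenerate operator \eqref{general} is nilpotent if and only if it is conjugate to \eqref{normal}, with $H$ a three-form and $J=\Sigma=0$.}

Associativity of the product $\tilde DKD$ yields the Noether identity $\nabla^\nu J_\nu=\frac12\Sigma_{\rho\sigma}F^{\rho\sigma}$. We thus recover the content of \eqref{spinone}. The fields $A,\tilde A,H$ are the part of $\fh^1$ of weight $-1$, the equations $J,\Sigma$ make up $\fh^2$, and the Noether identity is $\fh^3$. The weight zero part of $\fh^1$ is $\chi$ without its double trace and its totally antisymmetric part. The former is changed by rescaling $E$ and $n$, while the latter drops out of $\kappa$ and can be absorbed in $H$.

Several known systems are special cases. For $\chi=\chi^0$, $\tilde A=A$ and $H=0$ we have $Ka_\nu+D_\nu D\cdot a=D^2a_\nu+2F_{\nu\sigma}a^\sigma$, so \eqref{normal} is the charge $Q_A$ of \cite{Bonezzi}. Taking instead $\chi^{\mu\nu\rho\sigma}=2\sqrt{|g|}\,g^{\mu[\rho}g^{\sigma]\nu}$ gives the detour complex of \cite{GSS} on a curved background. For $\chi=\chi^0$, $N=1$ and $H=0$, the equation $\Sigma=0$ makes $A-\tilde A$ a gradient, and we obtain the Maxwell-dilaton system of \cite{GMS}. For $\chi=\chi^0$, $\tilde A=A$ and a color singlet $H$, the equation $J=0$ is the Yang-Mills equation with torsion \cite{HILP}.

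\subsection{Uniqueness of Yang-Mills and the second vector}

We now specialize to free leading terms. Then $G=F$ and $\tilde G=\tilde F$, and $J=\Sigma=0$ is the system \eqref{intro}.

Suppose that two such charges are conjugate, and decouple their auxiliary pairs. The conjugating operator has no components $f\to a$ or $E\to e$, since these have positive weight. Its diagonal blocks on $\lambda,a,E,n$ are therefore invertible matrix functions, and they intertwine the two sequences \eqref{detour}. The leading term of $D$ forces the blocks on $\lambda$ and $a$ to be the same color matrix $\gamma(x)$. Likewise the blocks on $E$ and $n$ are a color matrix $\tilde\gamma(x)$, and the leading term of $K$ gives $\tilde\gamma=\gamma$. Thus $D$, $\tilde D$ and $H$ are all conjugated by $\gamma$. Conversely, every such gauge transformation is a conjugation. It follows that \emph{conjugacy classes of nilpotent charges with free leading terms are in bijection with gauge orbits of solutions of \eqref{intro}.}

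Next we impose self-adjointness. For \eqref{general} it implies $\tilde R=R^\dagger$, $v=u^\dagger$ and $L=L^\dagger$. Hence $\tilde D=-D^\dagger$ and $K=K^\dagger$. As $\tilde D\chi^0D$ is then self-adjoint, the first order terms of $K=K^\dagger$ give $H_{\nu\rho\sigma}=-H^\dagger_{\sigma\rho\nu}$. Altogether
\begin{equation}\label{herm}
\tilde A_\mu=-A_\mu^\dagger\;,\qquad H_{\mu\nu\rho}=H_{\mu\nu\rho}^\dagger\;.
\end{equation}
Conversely, a solution of \eqref{intro} obeying \eqref{herm} makes \eqref{normal} self-adjoint. Indeed $K-K^\dagger$ then has order zero and satisfies $(K-K^\dagger)D=0$, so it vanishes.

Assume in addition that the coefficients of the weight $-1$ terms in \eqref{general} lie in a Lie algebra $\mathfrak g\subset\mathfrak u(N)$, as they do for $Q_A$. No assumption is made on the terms of weight $-2$. Then $A$ is $\mathfrak g$ valued, and \eqref{herm} gives $\tilde A=A$. Moreover $H$ is the first order coefficient of $L+vu-\tilde D\chi^0D$, and so is a real linear combination of the weight $-1$ coefficients. It is therefore both hermitian and antihermitian, and must vanish. This is the converse to the construction of \cite{Bonezzi}: \emph{every self-adjoint nilpotent charge with free leading terms and $\mathfrak g$ valued terms of weight $-1$ is conjugate to $Q_A$, for a $\mathfrak g$ valued solution of $D^\mu F_{\mu\nu}=0$.}

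Without the last assumption there are more backgrounds. The linearization of \eqref{intro} gives $\del^\mu F_{\mu\nu}=0$, and the divergence of its second equation gives $\del^\mu\tilde F_{\mu\nu}=0$. Conversely, for any two Maxwell fields the Poincar\'e lemma provides a three-form with $\del^\mu H_{\mu\nu\rho}=\tilde F_{\nu\rho}-F_{\nu\rho}$. The worldline therefore supports two independent massless vectors, as anticipated by \eqref{pw}. The second one requires $H\neq0$, whose vertex $c\,H_{\nu\rho\sigma}\alpha^\nu\bar\alpha^\sigma\del^\rho$ couples spin to momentum. Such a term is absent from $Q_A$, and also from the lowest filtration level of \cite{GMS}.

The second vector persists in the nonlinear theory. In Minkowski space with $D\geq4$, let $x^+$ be a null coordinate and $x^1,x^2$ two transverse ones, and take
\begin{equation}
A=\phi\,dx^+\;,\qquad\tilde A=\tilde\phi\,dx^+\;,\qquad H=\beta\,dx^+\wedge dx^1\wedge dx^2\;,
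\end{equation}
with matrix functions $\phi,\tilde\phi,\beta$ of $(x^+,x^1,x^2)$. Then $F=d\phi\wedge dx^+$ and $\tilde F=d\tilde\phi\wedge dx^+$. Every nonlinear term in \eqref{intro} contains a contraction of $dx^+$ with $F$ or $H$, and so vanishes. The equations reduce to
\begin{equation}
(\del_1^2+\del_2^2)\,\phi=0\;,\qquad\del_1(\phi-\tilde\phi)=\del_2\beta\;,\qquad\del_2(\phi-\tilde\phi)=-\del_1\beta\;.
\end{equation}
Any two harmonic profiles $\phi,\tilde\phi$ thus give an exact solution, with $\beta$ the harmonic conjugate of their difference. For example, $N=1$, $\phi=-\tilde\phi=x^1$ and $\beta=2x^2$ define a self-adjoint nilpotent charge with $\tilde F=-F\neq0$. It is not conjugate to any $Q_A$.

\section{Conclusions}\label{sec:conclusions}

We have identified the field theory defined by the full operator algebra of the bosonic spinning particle. Its content is given by \eqref{table}, and its vertex operators generate all formal deformations of the BRST charge. The Yang-Mills vertex operators of \cite{Bonezzi} describe part of the spin one case. The complete spin one system has one more field equation, which propagates a second vector, and we have found conditions under which only Yang-Mills theory remains. Two questions are not settled by our analysis:
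\begin{itemize}
\item For spins above one in $D=3,4$ we have proved that there are finitely many equations and derived \eqref{pw}, but we have not obtained the explicit list. The map \eqref{sep} has a kernel in these dimensions, and its effect on \eqref{small} has to be computed. It would also be useful to find the exact nonlinear equations for spin two, and the conditions that select Einstein gravity among them.
\item Our results concern field equations and gauge symmetries. On the Yang-Mills locus the action is a vacuum expectation value of vertex operators \cite{Bonezzi}. The full system has infinitely many fields and finitely many equations, so there is no nondegenerate pairing between $\fh^1$ and $\fh^2$. We do not know whether \eqref{intro} admits an action once equations for its off-shell modes are added.
\end{itemize}

\end{document}
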